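\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Toric M-varieties in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sE}{\mathcal{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
A real algebraic variety is an M-variety when its real and complex points have the same total Betti number mod~$2$, computed with closed supports. Toric varieties of dimension at most~$4$ are known to have this property. We prove it for every toric variety~$X$, of any dimension, for which a certain system of linear equations over~$\Z/2$ is solvable. The system is solvable if and only if all open toric subvarieties of all products $X\times\A^m$ are M-varieties. For nonsingular~$X$ this happens exactly when the rays mod~$2$ form a graphic matroid. We also show that all toric varieties of dimension~$n$ are Galois maximal if and only if $n\le5$.
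\end{abstract}
\maketitle

\section{Introduction}
\noindent
For a locally compact semialgebraic set~$Y$, write $b(Y)$ for the total dimension of its homology with closed supports and coefficients in $\F=\Z/2$. If $X$ is an algebraic variety over~$\R$ and $c$ is complex conjugation, then Smith theory gives
\begin{equation}\label{smith}
 b(X(\R))\le b(X(\C))-2\rank(1+c_*)\le b(X(\C)).
\end{equation}
One calls $X$ an \emph{M-variety}, or \emph{maximal}, if the outer terms agree, and \emph{Galois maximal} if the first inequality is an equality~\cite{Kr}.

Bihan, Franz, McCrory and van Hamel~\cite{BFMH} conjectured that all toric varieties, with their standard real structure, are maximal. They proved this in dimension at most~$3$ and for complete varieties with isolated singularities. Sine~\cite{Si} settled dimension~$4$. Hower proved the conjecture for a class of reflexive polytopes~\cite{Ho2}, but found by computer a projective counterexample of dimension~$6$~\cite{Ho1}. Maximality of all nonsingular toric varieties is asserted in~\cite{Fr}. Our results contradict that assertion; see Remark~\ref{franz}.

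We replace the hypothesis on the dimension by an algebraic one. Let $X$ be a toric variety with character lattice~$M$. For a cone~$\sigma$ of its fan, let
\[
 A(\sigma)=(\sigma^\perp\cap M)\otimes\F\subset M/2M
\]
be the character group mod~$2$ of the orbit~$\Or_\sigma$. A \emph{Boolean product} on a vector space over~$\F$ is a bilinear operation satisfying
\[
 a\circ a=a\qquad\text{for all }a.
\]
It is commutative, but need not be associative. By an \emph{invariant subvariety} $Z\subset X$ we mean a locally closed union of orbits. We call $Z$ \emph{Boolean} if the spaces $A(\sigma)$ with $\Or_\sigma\subset Z$ admit Boolean products such that $A(\tau)\subset A(\sigma)$ is multiplicative whenever $\sigma$ is a face of~$\tau$. For $Z=X$ this asks for one product on $M/2M$ under which every $A(\sigma)$ is closed. This is a system of linear equations for the structure constants.

Let $X_p$ be the union of the orbits of dimension at most~$p$, and let $E^r_{p,q}$ be the homology spectral sequence of this filtration of~$X(\C)$.

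\begin{thm}\label{main}
Let $X$ be a toric variety of dimension~$n$, possibly singular or non-complete. If $X_{n-1}$ is Boolean, then $X$ is an M-variety. If $X_{n-2}$ is Boolean, then
\[
 b(X(\C))-b(X(\R))\le2\sum_{q=2}^{n-3}\dim E^2_{n-1,q}.
\]
\end{thm}

A line has only one Boolean product, and it is closed under any Boolean product on a space containing it. Hence $X_2$ is always Boolean. The first statement therefore contains the theorem of~\cite{BFMH} for $n\le3$, and the second contains Sine's theorem.

The Boolean condition is not necessary for a single variety to be maximal. It is, however, exactly the condition for maximality to persist under products with affine spaces and passage to invariant open subsets.

\begin{thm}\label{converse}
The following are equivalent for a toric variety~$X$.
\begin{enumerate}
\item $X$ is Boolean.
\item For all $m\ge0$, every invariant subvariety of $X\times\A^m$ is an M-variety.
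\item For all $m\ge0$, every open toric subvariety of $X\times\A^m$ is an M-variety.
\end{enumerate}
For nonsingular~$X$ they hold if and only if the primitive ray generators, reduced mod~$2$, form a graphic matroid.
\end{thm}

In Section~\ref{sec:classes} we deduce that the following are M-varieties in every dimension: toric varieties of alcoved polytopes, toric varieties with cyclic class group, and nonsingular toric varieties whose class group has two generators. Both bounds on the number of generators are sharp. Moreover, every toric variety is a finite quotient of a maximal one.

Finally we ask what holds with no hypothesis on the fan. The proof in~\cite{BFMH} uses a spectral sequence $G^r$ converging to $H_*(X(\R))$, which was conjectured there to degenerate at~$G^1$.

\begin{thm}\label{sharp}
\leavevmode
\begin{enumerate}
\item For $n\ge4$, the least $r\ge1$ such that $G^r=G^\infty$ for all toric varieties of dimension~$n$ is $r=n-3$.
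\item All toric varieties of dimension~$n$ are Galois maximal if and only if $n\le5$. In particular, a toric variety of dimension~$5$ is an M-variety if and only if conjugation acts trivially on $H_*(X(\C))$.
\end{enumerate}
\end{thm}

The upper bound in~(1) is immediate from Sine's lemmas; the new part is that it is attained. The counterexamples constructed below are not complete, and we make no claim about the optimal bounds for complete varieties.

\section{Preliminaries}
\noindent
Vector spaces and coefficients are over~$\F$ unless another ring is named. Homology has closed supports and cohomology has compact supports. For toric varieties we follow~\cite{Fu}.

Let $\Delta$ be the fan of~$X$, in the lattice $N$ dual to~$M$. Put $V=N/2N$, let $V_\sigma\subset V$ be the image of $N\cap\R\sigma$, and set $V(\sigma)=V/V_\sigma=A(\sigma)^*$. For $\sigma\le\tau$ there is a projection $\pi\colon V(\sigma)\to V(\tau)$. A set of cones defines an invariant subvariety if and only if it contains every cone lying between two of its members.

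For a finite-dimensional vector space~$W$, let $\sI=\sI(W)$ be the augmentation ideal of the group algebra $\F[W]=H_0(W)$. It is spanned by the elements $\delta_w=[0]+[w]$, and all its elements have square zero. For any basis $w_1,\dots,w_d$ of~$W$, the squarefree monomials in the $\delta_{w_i}$ form a basis of~$\F[W]$, and those of degree at least~$q$ span~$\sI^q$. The assignment $w\mapsto\delta_w$ induces natural isomorphisms $\Lambda^qW=\sI^q/\sI^{q+1}$, compatible with products \cite[\S6]{BFMH}.

Given an invariant subvariety~$Z$ and a functor $F$ from vector spaces to vector spaces, put
\[
 C_p(Z;F)=\bigoplus_{\Or_\sigma\subset Z,\ \dim\Or_\sigma=p}F(V(\sigma)).
\]
The differential is the sum of the maps $F(\pi)$ over all pairs in which $\sigma$ is a facet of~$\tau$. By \cite[\S\S5, 7]{BFMH}, the complex $C_*(Z;\F[-])$ computes $H_*(Z(\R))$, and the orbit filtration gives a spectral sequence
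\[
 E^2_{p,q}=H_p(Z;\Lambda^q)\Rightarrow H_{p+q}(Z(\C)).
\]
This is stated there for $Z=X$, but the differentials are computed one pair of orbits at a time, so it holds for every~$Z$.

The powers of~$\sI$ filter $C_*(Z;\F[-])$. We index the resulting spectral sequence as in~\cite{Si}, so that
\[
 G^1_{p,q}=E^2_{p,q},\qquad d^r\colon G^r_{p,q}\to G^r_{p-1,q+r}.
\]
These terms vanish unless $0\le q\le p$. Writing $e(Z)$ for the total dimension of~$E^2$, we have
\begin{equation}\label{compare}
 e(Z)-2\sum_{r\ge1}\rank d^r=b(Z(\R))\le b(Z(\C))\le e(Z).
\end{equation}
A cycle $z\in C_p(Z;\Lambda^q)$ is annihilated by $d^1,\dots,d^{r-1}$ if and only if it comes from a cycle with coefficients in $\sI^q/\sI^{q+r}$. It is annihilated by all differentials if and only if it comes from a cycle with coefficients in~$\sI^q$. In that case we say that $z$ \emph{lifts}.

\begin{lemma}[{\cite[\S3]{Si}}]\label{sine}
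Let $n=\dim X$. Every cycle in $C_p(X;\Lambda^q)$ lifts if $q=0$, if $p=n$, or if $(p,q)=(n-1,1)$.
\end{lemma}

\begin{proof}
For $q=0$ use the natural section $1\mapsto[0]$ of the augmentation.

Let $v_1,\dots,v_s$ be ray generators mod~$2$ that form a basis of the span of all of them. An $n$-cycle is annihilated by each~$v_i$, so it is divisible by $v_1\wedge\dots\wedge v_s$. It is thus the leading term of a multiple of $\delta_{v_1}\cdots\delta_{v_s}$. This product is the sum of all elements of the span, so it vanishes in $\F[V(\rho)]$ for every ray~$\rho$.

A $2$-dimensional cone has two facets. Hence a cycle in $C_{n-1}(X;\Lambda^1)$ is a family $w_\rho\in V(\rho)$ whose members have equal images on each $2$-dimensional cone. It lifts to the family $(\delta_{w_\rho})$.
\end{proof}

Let $Y$ be a locally compact semialgebraic set with a semialgebraic involution~$c$. Maximality and Galois maximality are defined as in~\eqref{smith}. We write $\sH^*(Y)$ for the reduced Borel equivariant cohomology of the one-point compactification of~$Y$. It is a finitely generated graded $\F[t]$-module, where $\deg t=1$, and its rank is $b(Y^c)$ by the localization theorem~\cite{AP}. The next lemma is standard.

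\begin{lemma}\label{borel}
$Y$ is maximal if and only if $\sH^*(Y)$ is torsion-free. It is Galois maximal if and only if $t$ annihilates the torsion of $\sH^*(Y)$.
\end{lemma}

\begin{proof}
In the Gysin sequence
\[
 \sH^{j-1}(Y)\xrightarrow{t}\sH^j(Y)\xrightarrow{\rm res}H^j(Y)\xrightarrow{\rm tr}\sH^j(Y)\xrightarrow{t}\sH^{j+1}(Y)
\]
one has ${\rm res}\circ{\rm tr}=1+c^*$. Decompose $\sH^*(Y)$ into cyclic modules. Exactness shows that $b(Y)-b(Y^c)$ is twice the number of torsion summands. It also shows that $\rank(1+c^*)$ is the dimension of the image of $\ker t$ in $\sH^*(Y)/t\sH^*(Y)$, which is the number of summands $\F[t]/(t)$.
\end{proof}

\section{Boolean products and the homology of 2-tori}
\noindent
A basis of~$W$ identifies $\F[W]$ with $\Lambda^*W$, but few linear maps respect this identification \cite[\S6]{BFMH}. We show that a Boolean product on~$W^*$ can take the place of the basis. To compensate for the lack of associativity, we sum over all ways of forming a product.

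\begin{prop}\label{trees}
A Boolean product on $A=W^*$ determines an isomorphism of algebras
\[
 \Theta\colon\Lambda^*W\to\F[W]
\]
that maps $\Lambda^qW$ into $\sI^q$ and induces the standard isomorphism onto $\sI^q/\sI^{q+1}$. It is natural for linear maps $W\to W'$ whose transposes are multiplicative.
\end{prop}

\begin{proof}
Consider rooted binary trees, without planar structure, whose leaves are labelled bijectively by $1,\dots,q$. Since $\circ$ is commutative, such a tree~$\theta$ defines an iterated product $\theta(a_1,\dots,a_q)\in A$. The sum
\[
 \mu(a_1\cdots a_q)=\sum_\theta\theta(a_1,\dots,a_q)
\]
is symmetric and multilinear. It defines a linear map $\mu\colon\Sym^{>0}A\to A$ which is the identity on~$A$. We claim that
\begin{equation}\label{idem}
 \mu(a\,a\,a_3\cdots a_q)=\mu(a\,a_3\cdots a_q)\qquad(q\ge2).
\end{equation}

Exchanging the labels $1$ and~$2$ is an involution on trees that preserves the terms on the left. So only the fixed trees contribute. Call the set of leaves below a vertex a cluster; any two clusters are nested or disjoint. In a fixed tree, a cluster with more than one element contains both or neither of $1$ and~$2$, because otherwise it and its image would be neither nested nor disjoint. Hence the smallest cluster containing both is $\{1,2\}$. The fixed trees are therefore exactly those in which $1$ and~$2$ have the same parent. Replacing this pair by a single leaf is a bijection onto the trees with $q-1$ leaves. As $a\circ a=a$, this proves~\eqref{idem}.

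The algebra of functions $W\to\F$ is the quotient of $\Sym A$ by the ideal generated by the elements $a^2-a$. By~\eqref{idem}, $\mu$ descends to a retraction from the space of functions vanishing at~$0$ onto~$A$. That space is dual to~$\sI$, and the inclusion of~$A$ is dual to the projection $\sI\to\sI/\sI^2=W$. The transpose of~$\mu$ is thus a linear section $W\to\sI$ of this projection.

Elements of $\sI$ have square zero, so the section extends to a homomorphism of algebras~$\Theta$. It induces the standard isomorphism on graded quotients, and is therefore bijective. Multiplicative linear maps commute with~$\mu$, which gives naturality.
\end{proof}

\section{Splitting the real spectral sequence}
\noindent
We apply this construction to all orbits at once.

\begin{prop}\label{split}
If $Z$ is Boolean, then every cycle in $C_p(Z;\Lambda^q)$ lifts, and $Z$ is an M-variety.
\end{prop}

\begin{proof}
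The maps $\Theta\colon\Lambda^qV(\sigma)\to\sI^q(V(\sigma))$ commute with the projections~$\pi$. They form a chain map $C_*(Z;\Lambda^q)\to C_*(Z;\sI^q)$ that splits the quotient map. Hence all $d^r$ with $r\ge1$ vanish, and equality holds throughout~\eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The complex $C_*(X_d;F)$ is the part of $C_*(X;F)$ in degrees at most~$d$. If $X_d$ is Boolean, Proposition~\ref{split} shows that no nonzero differential starts at $G^r_{p,q}$ with $p\le d$. By Lemma~\ref{sine}, none starts at $p=n$.

For $d=n-1$ this accounts for all differentials. For $d=n-2$ the remaining ones start at $(n-1,q)$. Here $q\ge2$ by Lemma~\ref{sine}, and $q\le n-3$ because otherwise the target vanishes. The sum of their ranks is at most $\sum_{q=2}^{n-3}\dim E^2_{n-1,q}$. Both statements now follow from~\eqref{compare}.
\end{proof}

\begin{remark}
When $X_{n-1}$ is Boolean, both spectral sequences degenerate. The individual Betti numbers are then
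\[
 b_p(X(\R))=\sum_q\dim H_p(X;\Lambda^q),\qquad
 b_j(X(\C))=\sum_{p+q=j}\dim H_p(X;\Lambda^q).
\]
\end{remark}

\section{Invariant subvarieties of $X\times\A^m$}
\noindent
Products and invariant subvarieties of Boolean toric varieties are Boolean, and $\A^m$ is Boolean under coordinatewise multiplication. So the implications $(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem~\ref{converse} follow from Proposition~\ref{split}. For the remaining implication we turn the equations for a Boolean product into the cycle condition on a subvariety.

Given a functor~$F$, take unknowns $x_{\sigma,v}\in F(V(\sigma))$ for $\sigma\in\Delta$ and $v\in V(\sigma)$, and consider the system
\begin{equation}\label{system}
\begin{aligned}
 x_{0,v}+x_{0,w}+x_{0,v+w}&=0&&\text{for distinct nonzero }v,w\in V,\\
 x_{\sigma,0}&=0&&\text{for }\sigma\in\Delta,\\
 F(\pi)(x_{\sigma,v})+x_{\tau,\pi(v)}&=0&&\text{for $\sigma$ a facet of $\tau$ and }v\in V(\sigma).
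\end{aligned}
\end{equation}
For $F=\Lambda^1$ it has the \emph{tautological solution} $x_{\sigma,v}=v$.

\begin{lemma}\label{taut}
If the tautological solution is the reduction of a solution for $F=\sI$, then $X$ is Boolean.
\end{lemma}

\begin{proof}
Such a solution gives a linear section $\varphi(v)=x_{0,v}$ of $\sI(V)\to V$. Following a chain of facets from $0$ to~$\sigma$, we see that $\varphi(V_\sigma)$ maps to zero in $\F[V(\sigma)]$. For $a,a'\in V^*$ define
\[
 (a\circ a')(v)=\langle aa',\varphi(v)\rangle,
\]
where the pointwise product $aa'$ is a function on~$V$, extended linearly to~$\F[V]$. Since $aa=a$ and $\varphi$ is a section, this is a Boolean product. If $a,a'\in A(\sigma)$, then $aa'$ is pulled back from $V(\sigma)$. Hence $a\circ a'$ vanishes on~$V_\sigma$, that is, it lies in~$A(\sigma)$.
\end{proof}

\begin{lemma}\label{encode}
If $X$ is not Boolean, then some $X\times\A^m$ has an invariant subvariety $Y$ that is not an M-variety and projects onto~$X$.
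\end{lemma}

\begin{proof}
Index the unknowns of~\eqref{system} by~$i$ and the equations by~$j$. Say that the $i$-th unknown lies in $F(V(\sigma_i))$ and that the $j$-th equation holds in $F(V(\tau_j))$. Put $D=\dim X+2$ and $d_i=D-\dim\sigma_i\ge2$. Choose pairwise disjoint sets:
\begin{itemize}
\item $S_i$ of size $d_i$, for each unknown;
\item $T_j$ of size $D+1-\dim\tau_j\ge3$, for each equation;
\item $B_{ij}$ of size $d_i$, whenever unknown $i$ occurs in equation~$j$.
\end{itemize}
Identify their union with $\{1,\dots,m\}$, and write the cones of $X\times\A^m$ as $\sigma\times S$ with $S\subset\{1,\dots,m\}$.

For the unknowns $i$ occurring in equation~$j$, choose subsets $S_{ij}\subset T_j$ such that the $\sigma_i\times S_{ij}$ are distinct facets of $\tau_j\times T_j$. This is possible: at most one $\sigma_i$ is a facet of~$\tau_j$, and for it we take $S_{ij}=T_j$. The others, at most three in number, equal~$\tau_j$, and for them we omit different elements of~$T_j$.

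For each occurrence $(i,j)$, list the $3d_i$ elements of $S_i$, $B_{ij}$, $S_{ij}$ in this order. A \emph{short run} is a cone $\sigma_i\times S$ in which $S$ consists of $d_i$ consecutive entries of the list. A \emph{long run} is defined likewise with $d_i+1$ entries. Let $\Psi$ consist of all runs and all cones $\tau_j\times T_j$. Its members have dimension $D$ or $D+1$, so it defines an invariant subvariety~$Y$. Every cone of $\Delta$ occurs as some~$\sigma_i$, so $Y$ projects onto~$X$.

We determine the face relations $\sigma\times S<\tau\times T$ within~$\Psi$. If $S$ meets some $B_{ij}$, or if $S=S_i$, then by disjointness both cones are runs of one list, and $S$ is $T$ without its first or last entry. Otherwise $\sigma\times S=\sigma_i\times S_{ij}$. The larger cone is then $\tau_j\times T_j$ or a long run of a list $(i',j)$. In the latter case $\sigma_i\times S_{ij}$ is a face of $\sigma_{i'}\times S_{i'j}$. Both have dimension~$D$, so $i=i'$, and the long run is the last one of its list. Thus the facets in~$\Psi$ of a long run are its two short subruns, and those of $\tau_j\times T_j$ are the $\sigma_i\times S_{ij}$.

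We have $V(\sigma\times S)=V(\sigma)\oplus\F^m/\F^S$, and both the inclusion of $V(\sigma)$ and the projection onto it commute with the maps~$\pi$. Hence the spaces $F(V(\sigma))$, for $\sigma\times S\in\Psi$, form a retract of the two-term complex $C_*(Y;F)$, naturally in~$F$. Consider a top-degree cycle of this retract. The long runs force its values on all short runs of a list to be equal, and the cone $\tau_j\times T_j$ then imposes equation~$j$. So these cycles are the solutions of~\eqref{system}.

The tautological solution therefore gives a cycle in $C_*(Y;\Lambda^1)$. A lift of it would project to a solution for~$\sI$, which Lemma~\ref{taut} excludes. Thus $b(Y(\R))<e(Y)$. On the other hand, $E^2$ occupies two adjacent columns, so $b(Y(\C))=e(Y)$.
\end{proof}

The next proposition gives the implication $(3)\Rightarrow(1)$ of Theorem~\ref{converse}.

\begin{prop}\label{open}
If $X$ is not Boolean, then some $X\times\A^{m+1}$ has an open toric subvariety $U$ that is not an M-variety and has $\Cl(U)=\Cl(X)$.
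\end{prop}

\begin{proof}
Write the subvariety of Lemma~\ref{encode} as $Y=U'\setminus U''$ with $U''\subset U'$ open and invariant. Put
\[
 U=(U'\times\C^*)\cup(U''\times\C),\qquad
 U_+=(U'\times\R_{>0})\cup(U''\times\R_{\ge0}).
\]
The complement of the closed subset $Y\times\R_{>0}$ of $U_+$ is $U''\times\R_{\ge0}$. This complement and its fixed point set have zero homology with closed supports. So $U_+$ and its fixed point set have the total Betti numbers of $Y(\C)$ and $Y(\R)$, and $U_+$ is not maximal.

The map $(x,z)\mapsto(x,|z|)$ is a proper equivariant retraction $U\to U_+$. Hence $\sH^*(U_+)$ is a direct summand of $\sH^*(U)$, and $U$ is not maximal by Lemma~\ref{borel}.

Since $U$ is open, invariant and projects onto~$X$, it contains $X\times(\C^*)^{m+1}$. Its complement can therefore contain only principal prime divisors, and $\Cl(U)=\Cl(X)$.
\end{proof}

\section{Explicit classes of toric M-varieties}\label{sec:classes}
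\noindent
Let $E$ be a finite family of vectors over~$\F$, and let $B\subset E$ be a basis of its span. For $e\in E$ let $P_e\subset B$ be the subset with sum~$e$. Geelen and Gerards~\cite{GG} proved that the matroid of~$E$ is graphic if and only if there are scalars $\beta(x,y)$, for distinct $x,y\in B$, such that for all $e\in E$ and all distinct $x,y,z\in B$,
\begin{align}
 \beta(x,y)+\beta(x,z)&=0&&\text{if $y,z\in P_e$ and $x\notin P_e$},\label{G1}\\
 \sum_{\substack{v,w\in\{x,y,z\}\\ v\ne w}}\beta(v,w)&=1&&\text{if }x,y,z\in P_e.\label{G2}
\end{align}
With their theorem we obtain the last assertion of Theorem~\ref{converse}, in a more general form.

\begin{prop}\label{graphic}
Let $E$ be the family of primitive ray generators of~$\Delta$, reduced mod~$2$. If $X$ is Boolean, then $E$ is graphic. The converse holds if each $V_\sigma$ is spanned by the members of~$E$ coming from rays of~$\sigma$, for instance if $X$ is nonsingular.
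\end{prop}

\begin{proof}
If $X$ is Boolean, then every hyperplane $e^\perp\subset V^*$ with $e\in E$ is closed under the product. Extend $B$ to a basis of~$V$, let $(a_x)$ be the dual basis, and put $\beta(x,y)=(a_x\circ a_y)(y)$. The form $a_x\circ a_y$ vanishes on $B\setminus\{x,y\}$. In the situation of~\eqref{G1}, both $a_x$ and $a_y+a_z$ lie in~$e^\perp$, and evaluating their product at~$e$ gives~\eqref{G1}. In the same way, the product of $a_x+a_y$ and $a_x+a_z$ gives~\eqref{G2}.

Conversely, suppose that the matroid of $E$ is that of a connected graph with vertices $0,\dots,s$. The linear relations in~$E$ are spanned by the circuits, so they form the cycle space of the graph. Hence there are independent vectors $v_1,\dots,v_s\in V$ such that, with $v_0=0$, an edge $ij$ corresponds to $e=v_i+v_j$. Extend them to a basis of~$V$, and multiply linear forms by multiplying their values on this basis. Each hyperplane $e^\perp=\{a\mid a(v_i)=a(v_j)\}$ is closed under this product. By hypothesis, each $A(\sigma)$ is an intersection of such hyperplanes.
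\end{proof}

\begin{example}
Suppose that all rays are generated by vectors $\pm e_i$ or $e_i-e_j$ in~$\Z^n$. Any set of such vectors generates a saturated sublattice, and their matroid is graphic. So $X$ is Boolean. Thus the toric variety of every alcoved polytope~\cite{LP}, for example of an order polytope or a hypersimplex, is an M-variety.
\end{example}

\begin{prop}\label{class}
The variety $X$ is Boolean, hence maximal, if $\dim(\Cl(X)\otimes\F)\le1$, or if $X$ is nonsingular and $\dim(\Cl(X)\otimes\F)\le2$.
\end{prop}

\begin{proof}
After splitting off a torus factor there is an exact sequence
\[
 0\to M\to\Z^R\to\Cl(X)\to0,
\]
where $R$ is the set of rays. The dual of the matroid~$E$ has rank $\dim(\Cl(X)\otimes\F)$. A binary matroid of rank at most~$2$ comes from a multigraph on three vertices. Such a graph is planar, so the dual matroid is graphic. This proves the nonsingular case.

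In the first case, $\Cl(X)\otimes\Z_{(2)}\simeq\Z_{(2)}/(w_0)$ for some~$w_0$. Lift the classes of the invariant prime divisors to elements $w_i\in\Z_{(2)}$. If $w_0\ne0$, add the index~$0$ to~$R$. For $J\subset R$ put
\[
 K_J=\Bigl\{x\in\Z_{(2)}^J\Bigm|\sum w_jx_j=0\Bigr\}.
\]
Then $M\otimes\Z_{(2)}\simeq K_R$, and under this isomorphism each $A(\sigma)$ is one of the spaces $K_J/2K_J\subset\F^R$. This space is the kernel of the form $\sum_{j\in J_0}x_j$ on~$\F^J$, where $J_0$ consists of those $j\in J$ for which $w_j$ is nonzero and of least $2$-adic valuation.

Order $R$ so that the valuations of the $w_j$ are nondecreasing, with the zero elements last. Define a Boolean product on $\F^R$ by $e_i\circ e_j=e_{\max(i,j)}$. The subspace $\F^J$ is closed under it. Since $J_0$ is an initial segment of~$J$, the form $\sum_{j\in J_0}x_j$ is multiplicative on~$\F^J$. Its kernel is therefore closed as well.
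\end{proof}

The next two examples show that neither bound can be raised.

\begin{example}\label{smooth}
Let $\Delta$ consist of the origin and the seven rays in $\Z^4$ generated by $e_1,\dots,e_4$ and $e_i+e_j+e_4$ for $1\le i<j\le3$. Then $X$ is nonsingular and $\Cl(X)=\Z^3$. The sum of the $\beta(e_i,e_j)$ over distinct $i,j\le3$ would be $0$ by~\eqref{G1}, and $1$ by adding the three equations~\eqref{G2}. So $X$ is not Boolean. Proposition~\ref{open} gives a nonsingular toric variety with class group $\Z^3$ that is not an M-variety.
\end{example}

\begin{example}
Let $u_1=(8,0)$, $u_2=(0,8)$, $u_3=(4,4)$ and $z=(6,2)$. Let $R_0\subset2\Z^2$ consist of these vectors, the $u_i/2$, and the $u_j+u_i/2$ for $i\ne j$. Enlarge it to a family $R_1$ by adding two copies each of $(1,0)$ and $(0,1)$. If $J\subset R_1$ generates a lattice $L_J$ of rank~$2$, put $A_J=\ker(\F^J\to L_J/2L_J)$. Choose $\ell>0$ with $\ell\Z^2\subset2L_J$ for all such~$J$. Let $R$ be the disjoint union of $R_1$ and two copies $P,P'$ of $\{(\ell,0),(0,\ell)\}$.

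Put $M=\ker(\Z^R\to\Z^2)$. The coordinate functions are primitive vectors in the dual lattice, because $R$ still generates $\Z^2$ when one member is removed. Those indexed by $R\setminus P$ and those indexed by $R\setminus P'$ span two simplicial cones. The element $\sum_{x\in P}e_x-\sum_{x\in P'}e_x$ of~$M$ separates these cones along a common face. They therefore define a toric variety~$X$, and $\Cl(X)=\Z^2$.

Suppose that $X$ is Boolean. Both $A_J\oplus\F^P$ and $A_J\oplus\F^{P'}$ occur among the $A(\sigma)$, so their intersection $A_J$ is closed under the product. Taking $J=\{x,y,(1,0),(0,1)\}$ for distinct $x,y\in R_0$, we can write
\[
 e_x\circ e_y=\beta(y,x)e_x+\beta(x,y)e_y.
\]
For $J=\{u_i,\,u_i/2,\,u_j,\,u_j+u_i/2\}$, the space $A_J$ is spanned by $e_{u_i}$ and the sum of the other three basis vectors. Multiplying these gives $\beta(u_i,u_j)=\beta(u_i,u_i/2)$, which is independent of~$j$. For $J=\{u_1,u_2,u_3,z\}$, the space $A_J$ is spanned by $e_{u_1}+e_{u_2}$ and $e_{u_1}+e_{u_3}$. Their product has coordinate sum $1+\sum_{i\ne j}\beta(u_i,u_j)=1$, so it is not in~$A_J$. This contradiction and Proposition~\ref{open} give a non-maximal toric variety with class group~$\Z^2$.
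\end{example}

\begin{remark}\label{franz}
For nonsingular varieties, Poincar\'e duality shows that the choice of supports does not affect maximality. Example~\ref{smooth} thus contradicts \cite[Theorem~1.2]{Fr}. In \cite[\S3.2]{Fr}, a cochain model of $X(\R)$ is identified with a Koszul complex by comparing the differentials $ds_i=\sum_jx_{ij}t_j$ of its generators. However, the model has the relations $s_it_j=t_js_i+x_{ij}t_j$, so that
\[
 d(s_1s_2)=(ds_1)s_2+(ds_2)s_1+\sum_jx_{1j}x_{2j}t_j.
\]
The last sum does not occur in the Koszul differential.
\end{remark}

\begin{prop}
Every fan defines a Boolean toric variety with respect to some sublattice $N'\subset N$ of finite index. Hence every toric variety is the quotient of a toric M-variety by a finite subgroup of its torus.
\end{prop}

\begin{proof}
Choose a general basis $m_1,\dots,m_n$ of $M\otimes\Q$. The span of each $d$-dimensional cone is then given by equations $m_j=\sum_{i\le d}\lambda_{ji}m_i$ for $j>d$. Replacing each $m_j$ by $2^{sj}m_j$ multiplies $\lambda_{ji}$ by $2^{s(j-i)}$. For large~$s$, all these coefficients lie in $2\Z_{(2)}$. After dividing the $m_j$ by a common integer, they span a lattice $M'\supset M$. With respect to~$M'$, each $A(\sigma)$ is spanned by the $m_j$ with $j>\dim\sigma$, so it is closed under coordinatewise multiplication.
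\end{proof}

\section{The last differential}\label{sec:last}
\noindent
Let $n=\dim X\ge4$. If $d^r$ is nonzero on $G^r_{p,q}$, then $q+r\le p-1$, and $p-q\le n-3$ by Lemma~\ref{sine}. Thus $r\le n-4$, and $G^{n-3}=G^\infty$. The following proposition completes the proof of Theorem~\ref{sharp}\,(1). Its construction was suggested by the parity argument for Mermin's square~\cite{Me}.

\begin{prop}\label{last}
For every $n\ge5$ there is a fan in $\Z^n$, with cones of dimension at most~$2$ and with rays spanning~$V$, for which $d^{n-4}$ is nonzero on $G^{n-4}_{n-1,2}$.
\end{prop}

Let $W=\F^{n-1}$ and $\sI=\sI(W)$. For $w\ne0$ let $J_w=\delta_w\F[W]$, which is the kernel of $\F[W]\to\F[W/\langle w\rangle]$. We have $\delta_w+\delta_{w'}=[w]\delta_{w+w'}$. The monomial bases show that, for independent $w$ and~$w'$,
\begin{equation}\label{ideals}
 J_w\cap J_{w'}=\delta_w\delta_{w'}\F[W]\subset J_{w+w'},
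 \qquad\text{and that}\qquad\bigcap_{w\ne0}J_w\subset\sI^{n-1}.
\end{equation}

\begin{lemma}\label{rigid}
For $n\ge5$ there is no map of sets $f\colon\sI^2\to\sI^2$ that vanishes on $\sI^{n-2}$, is congruent to the identity modulo~$\sI^3$, and satisfies
\begin{equation}\label{congr}
 f(x+\delta_wy)+f(x)\in J_w\qquad(x\in\sI^2,\ y\in\sI,\ w\ne0).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $f$ exists, and write $W=W_0\oplus\langle u\rangle$ with $u\ne0$. We first show that
\begin{equation}\label{additive}
 f(\delta_uy+\delta_uy')+f(\delta_uy)+f(\delta_uy')\in\sI^{n-1}\qquad(y,y'\in\sI).
\end{equation}
The left side lies in $J_u$ by~\eqref{congr}. Let $w\ne0,u$ and put $u'=u+w$. Since $\delta_uy'+\delta_{u'}y'\in\delta_w\sI$, the left side is congruent modulo $J_w$ to
\[
 f(\delta_uy+\delta_{u'}y')+f(\delta_uy)+f(\delta_{u'}y')+f(0).
\]
Pairing these four terms in two ways shows that their sum lies in $J_u\cap J_{u'}\subset J_w$. Now \eqref{additive} follows from~\eqref{ideals}.

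Let $\sI_0=\sI(W_0)$. Multiplication by $\delta_u$ maps $\F[W_0]$ bijectively onto~$J_u$, and it maps $\sI_0^{q-1}$ onto $J_u\cap\sI^q$. Define $g\colon\sI_0\to\sI_0$ by $f(\delta_uy)=\delta_ug(y)$. Then $g$ is additive modulo $\sI_0^{n-2}$, is congruent to the identity modulo~$\sI_0^2$, and vanishes on~$\sI_0^{n-3}$. By~\eqref{congr}, the function $\psi(v)=g(\delta_v)$ on $W_0$ satisfies
\begin{equation}\label{psi}
 \psi(0)=0,\qquad\delta_{v+v'}\bigl(\psi(v)+\psi(v')\bigr)=0.
\end{equation}
So does the function $v\mapsto\delta_v\lambda$, for any $\lambda\in\F[W_0]$.

We claim that for $1\le q\le n-2$ there is a $\lambda$ with $\psi(v)\equiv\delta_v\lambda$ modulo $\sI_0^q$ for all~$v$. For $q=1$ take $\lambda=0$. Given $\lambda$ for some $q<n-2$, let $\gamma(v)\in\Lambda^qW_0$ be the class of $\psi(v)+\delta_v\lambda$. Then \eqref{psi} yields
\[
 v\wedge\gamma(v)=0,\qquad v'\wedge\gamma(v)=v\wedge\gamma(v').
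\]
Since $q<\dim W_0$, an element of $\Lambda^qW_0$ is determined by its products with all vectors~$v'$. The second identity therefore shows that $\gamma$ is linear. By the first, the multilinear form
\[
 (v,v_1,\dots,v_{n-2-q})\mapsto\gamma(v)\wedge v_1\wedge\dots\wedge v_{n-2-q}\in\Lambda^{n-2}W_0=\F
\]
is alternating. Hence $\gamma(v)=v\wedge\omega$ for some $\omega\in\Lambda^{q-1}W_0$. Adding a representative of $\omega$ to~$\lambda$ completes the induction.

Take $q=n-2$. The $\delta_v$ span~$\sI_0$, so additivity gives $g(y)\equiv y\lambda$ modulo $\sI_0^{n-2}$ for all $y\in\sI_0$. Reduction modulo $\sI_0^2$ shows that $\lambda\notin\sI_0$, so $\lambda$ is a unit. As $g$ vanishes on $\sI_0^{n-3}$, we get $\sI_0^{n-3}\subset\sI_0^{n-2}$. This contradicts $\Lambda^{n-3}W_0\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{last}]
Form a multigraph with vertex set $\sI^2/\sI^{n-2}$. For each $w\ne0$, join two distinct vertices by an edge labelled~$w$ if their difference lies in the image of~$\delta_w\sI$. Subdivide each edge by a new vertex.

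To each vertex $\nu$ of the subdivided graph assign a point $y_\nu\in\Z^{n-1}$. We require that its class mod~$2$ be $0$ for an old vertex, and $w$ for a new vertex on an edge labelled~$w$. Residue classes are Zariski dense, so we can make any four of these points affinely independent. The rays through the vectors $(1,2y_\nu)\in\Z\oplus\Z^{n-1}$ and the cones spanned by adjacent pairs then form a fan, together with the origin. Add the rays through $(0,e_1),\dots,(0,e_{n-1})$, so that the rays span $V=\F\oplus W$.

For the ray $\rho$ of a vertex we have $V(\rho)=W$. If $\sigma$ comes from one half $\nu\nu'$ of an edge labelled~$w$, then its span contains $(0,y_\nu-y_{\nu'})$, so $V(\sigma)=W/\langle w\rangle$.

Define a chain in $C_{n-1}(X;\sI^2/\sI^{n-2})$ as follows. An old vertex $x$ gets the value~$x$, a new vertex gets the value of one of its neighbours, and the added rays get~$0$. This chain is a cycle. Its reduction $z\in C_{n-1}(X;\Lambda^2)$ is therefore annihilated by $d^1,\dots,d^{n-5}$.

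Suppose that $z$ lifts. The values of a lift at the old vertices define a map $\sI^2\to\sI^2/\sI^{n-2}\to\sI^2$. It is congruent to the identity modulo~$\sI^3$, and the cycle condition gives~\eqref{congr}. After subtracting its value at~$0$, which lies in~$\sI^3$, we obtain a map excluded by Lemma~\ref{rigid}. So $z$ does not lift. Since $d^r=0$ for $r>n-4$, we conclude that $d^{n-4}[z]\ne0$.
\end{proof}

\section{Galois maximality}
\noindent
The orbit filtration also gives a spectral sequence of $\F[t]$-modules $\sE_r^{p,m}\Rightarrow\sH^{p+m}(X(\C))$. Its torsion is governed by the differentials of~$G^r$.

\begin{lemma}\label{rees}
The torsion of $\sE_2$ is a direct sum of modules $\F[t]/(t^r)$. The number of these that are generated in bidegree $(p,q)$ is the rank of $d^r$ on $G^r_{p,q}$. The torsion of $\sE_\infty$ is a subquotient of the torsion of~$\sE_2$.
\end{lemma}

\begin{proof}
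A $p$-dimensional orbit is $T\times\R^p$ with $T$ a compact torus. Conjugation acts trivially on~$\R^p$ and by inversion on~$T$, where its fixed point set is~$V(\sigma)$. The module $\sH^*(S^1)$ is free on $1$ and a class of degree~$1$ that restricts to $0$ and~$t$ at the two fixed points. By the K\"unneth formula, restriction to $V(\sigma)$ embeds $\sH^m(T)$ as $t^m$ times the space of polynomial functions of degree at most~$m$. This space is dual to $\F[V(\sigma)]/\sI^{m+1}$.

Restriction to $X(\R)$ is thus a morphism of spectral sequences that is injective on~$\sE_1$, and bijective after $t$ is inverted. In the target, the first differential is the cellular coboundary and the later ones vanish. We draw two conclusions. First, $\sE_2^{p,m}$ is dual to $H_p(X;\F[-]/\sI^{m+1})$, and multiplication by $t$ is dual to the projection. Second, the higher differentials of $\sE$ vanish after $t$ is inverted. So $\sE_\infty$ is the quotient of a submodule of~$\sE_2$ by a torsion submodule, which proves the last assertion.

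A finite filtered complex of vector spaces is a direct sum of one-dimensional complexes and of two-dimensional complexes $x\mapsto y$. Apply this to $C_*(X;\F[-])$. A summand of the first kind contributes a free module to~$\sE_2$. In a summand of the second kind, let $x$ have degree~$p$ and filtration~$q$, and let $y$ have filtration $q+r$. This summand contributes~$1$ to the rank of $d^r$ on $G^r_{p,q}$. Modulo $\sI^{m+1}$ it has homology only in degree~$p$, and only for $q\le m<q+r$. Its contribution to $\sE_2$ is therefore $\F[t]/(t^r)$, generated in bidegree $(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}\,(2)]
For $n\le4$ every toric variety is maximal. Let $n=5$. By Lemma~\ref{sine}, the only differentials that can be nonzero are $d^1$ on $G^1_{3,1}$ and on $G^1_{4,2}$. By Lemma~\ref{rees}, the torsion of $\sE_\infty$ is then concentrated in total degrees $4$ and~$6$. The same follows for the torsion of $\sH^*(X(\C))$, because its graded pieces are torsion submodules of~$\sE_\infty$. Since $t$ has degree~$1$, it annihilates this torsion. So $X$ is Galois maximal by Lemma~\ref{borel}, and the criterion for maximality follows from~\eqref{smith}.

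Now let $n\ge5$, and let $X$ be given by Proposition~\ref{last}. Only the columns $p=n-2,\,n-1,\,n$ occur, so $\sE_\infty^{n-1,*}=\sE_2^{n-1,*}$. The rays span~$V$, so the proof of Lemma~\ref{sine} shows that $H_n(X;\Lambda^q)=0$ for $q<n$. Passing to leading terms of cycles, we get $\sE_2^{n,m}=0$ for $m<n$. In total degrees less than~$2n$, the column $\sE_2^{n-1,*}$ therefore embeds in $\sH^*(X(\C))$, compatibly with~$t$.

By Lemma~\ref{rees}, this column contains an element $\xi$ of total degree $n+1$ with
\[
 t^{n-5}\xi\ne0,\qquad t^{n-4}\xi=0.
\]
These relations lie in degrees at most $2n-3$, so they hold in $\sH^*(X(\C))$. By Lemma~\ref{borel}, $X$ is not an M-variety, and for $n\ge6$ it is not Galois maximal.
\end{proof}

In these examples $X_{n-2}$ is a disjoint union of closed orbits, hence Boolean. So for no $n\ge5$ can $X_{n-1}$ be replaced by $X_{n-2}$ in the first statement of Theorem~\ref{main}.

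\end{document}
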